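\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\def\G{\Gamma}
\def\ep{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\sm{\smallsetminus}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newenvironment{proof}{\par\medskip\noindent{\it Proof.}~}{\hfill $\square$\par\medskip}

\title{Coherence and local indicability for one-relator quotients of limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every limit group is shown to have finitely many abelian subgroups with the following property. Any one-relator quotient in which they embed is coherent and virtually locally indicable, and satisfies Lyndon's identity theorem and Magnus's theorem on normal closures. For a limit group with a $1$-acylindrical cyclic splitting, these conclusions hold whenever the Freiheitssatz does. Some hypothesis is needed: after taking a free product with a free group, every finitely presented group is a one-relator quotient of a limit group.
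\end{abstract}

\section{Introduction}

One-relator groups owe their good behaviour to a small number of theorems, and much effort has gone into carrying these over to quotients $\G/N(R)$ in which $\G$ is no longer free. (Throughout, $N(R)$ denotes the normal closure of $R$.) To have a name for the desired conclusions, call a nontrivial element $R\in\G$ {\em tame} if the following hold.

\begin{enumerate}
\item[(T1)] $\G/N(R)$ is coherent: its finitely generated subgroups are finitely presented.
\item[(T2)] $\G/N(R)$ is virtually locally indicable, and it is locally indicable if $R$ is not a proper power.
\item[(T3)] $N(R)$ is free, and the $N(R)$-conjugacy classes of conjugates of $R$ form a basis for its abelianisation.
\item[(T4)] Every $S\in\G$ with $N(S)=N(R)$ is conjugate to $R^{\pm1}$.
\end{enumerate}

All nontrivial elements of free groups are tame. Here (T4) is due to Magnus, (T3) is Lyndon's identity theorem (see \cite{LS} for both), and (T2) is due to Brodski\u{\i} \cite{Bro} and Howie \cite{How82}. Property (T1) was a long-standing conjecture of Baumslag, proved by Jaikin-Zapirain and Linton \cite{JL}. There are results of the same kind for free products of locally indicable or left-orderable groups \cite{GMW,How82,HSh}, and for surface groups \cite{ADL,Bog,Hem,How04}.

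Limit groups include both free groups and orientable surface groups. The study of their one-relator quotients was begun by Howie and Saeed, who proved the following Freiheitssatz. A graph of groups is {\em $1$-acylindrical} if no nontrivial element fixes two edges of its Bass-Serre tree. For an edge $e$ of the graph, $\ell_e(R)$ is the number of times a cyclically reduced loop representing $R$ crosses $e$, and $\sigma_e(R)$ is the same number counted with signs.

\begin{Theorem}\label{hs}{\rm\cite{HS}}
Let a limit group $\G$ be the fundamental group of a $1$-acylindrical graph of groups with cyclic edge groups, and let $R\in\G$. The vertex groups embed in $\G/N(R)$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] some edge $e$ has $\ell_e(R)>0=\sigma_e(R)$;
\item[\rm(ii)] some edge $e$ has $\ell_e(R)>1=\sigma_e(R)$;
\item[\rm(iii)] two distinct edges $e,f$ have $\ell_e(R)>0$ and $\ell_f(R)>0$.
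\end{enumerate}
\end{Theorem}

This was intended as the starting point of a one-relator theory for limit groups, and it leaves open whether such a theory exists. Louder and Touikan \cite{LT} have shown that (T4) can fail. We first observe that everything else can fail as well, already in the case $\ell_e(R)=1$ that is excluded from (ii).

\medskip\noindent{\bf Theorem \ref{wild}}
{\it For every finitely presented group $P$ there are a limit group $\G$ and an element $R\in\G$ such that $\G/N(R)$ is the free product of $P$ with a free group. One can take $\G$ to be a $1$-acylindrical graph of free groups with cyclic edge groups, with $\ell_e(R)=1$ for some edge $e$.}

\medskip
In these examples the relator kills some edge groups. Our main result says that, in any limit group, the collapse of one of finitely many abelian subgroups is the only thing that can go wrong.

\medskip\noindent{\bf Theorem \ref{main}}
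{\it Every limit group $\G$ has a finite set $\mathcal A$ of abelian subgroups with the following property. If $1\ne R\in\G$ and each member of $\mathcal A$ embeds in $\G/N(R)$, then $R$ is tame.}

\medskip
If $\G$ is free then $\mathcal A$ can be taken to be empty. In general it can be adapted to a given splitting, so that the Freiheitssatz implies all four properties.

\medskip\noindent{\bf Theorem \ref{split}}
{\it Let a limit group $\G$ be the fundamental group of a finite $1$-acylindrical graph of groups with cyclic edge groups, and let $1\ne R\in\G$. If the vertex groups embed in $\G/N(R)$, then $R$ is tame.}

\medskip
In particular $R$ is tame in all three cases of Theorem \ref{hs}. For example, if a limit group is a $1$-acylindrical cyclic amalgam $A*_CB$, then every element not conjugate into $A$ or $B$ is tame. We do not settle the word problem for these quotients.

The coherence criteria for graphs of groups in \cite{JL,CGG} need a splitting of the group in question, and we have none for $\G/N(R)$ in general. Instead we let $\G$ act on a non-archimedean tree. We transfer to that tree the highest and lowest edges of a relator, which Helfer and Wise \cite{HW} and Louder and Wilton \cite{LW} used to prove Wise's $W$-cycles conjecture. The difficulty is that translates of an edge may now accumulate along a segment. We show that this happens only along axes of conjugates of members of $\mathcal A$, and obtain a $W$-cycles inequality for limit groups (Theorem \ref{count}). As in \cite{JL}, a homological form of coherence follows. A second use of highest and lowest edges (Proposition \ref{generate}) turns it into coherence.

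In \S\ref{limgps} we collect what we need about limit groups and prove Theorem \ref{wild}. The tree is studied in \S\ref{cutting}. Properties (T2)--(T4) are established in \S\ref{indic} and (T1) in \S\ref{coh}, while \S\ref{splittings} contains the proof of Theorem \ref{split}.

\section{Limit groups}\label{limgps}

A {\em limit group} is a finitely generated, fully residually free group. We use the following standard facts \cite{CG,KM,Sela}. Limit groups are finitely presented. The centraliser $Z(g)$ of a nontrivial element is malnormal and free abelian of finite rank, and the noncyclic centralisers fall into finitely many conjugacy classes. By a theorem of Wilton \cite{Wil}, every finitely generated subgroup is a retract of a subgroup of finite index.

Every limit group $H$ can be built from free abelian groups of finite rank by finitely many amalgamated products and HNN extensions over cyclic (possibly trivial) subgroups. Hence $\chi(H)\le0$ unless $H=1$. Moreover $H$ has a finite classifying space obtained from a disjoint union of tori, of dimensions $d_1,\dots,d_t\ge1$ say, by attaching cells of dimension at most $2$. Counting these cells gives
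\begin{equation}\label{betti}
b_1(H)\ge 1-\chi(H)+\sum_k(d_k-1).
\end{equation}

By \cite{KM}, every limit group $\G$ embeds in a limit group obtained from a free group $F$ of finite rank by finitely many {\em extensions of centralisers}. Each of these adjoins a letter commuting with a given centraliser. We perform each extension as early as possible: a centraliser that is conjugate into an earlier group of the sequence is untouched by the intervening extensions, and can be extended before them. Thus $\G$ embeds in the last term $L=L_h$ of a chain
$$L_{-1}=1,\qquad L_0=F,\qquad L_{i+1}=\<L_i,\ z_c\ (c\in S_i)\mid [z_c,Z_{L_i}(c)]=1\>.$$
Here $S_i$ is a finite subset of $L_i$, whose elements are not conjugate into $L_{i-1}$ and have pairwise nonconjugate centralisers. We call $L$ an {\em envelope} of $\G$.

Let $T_0$ be the Cayley tree of $F$, and for $i\ge1$ let $T_i$ be the Bass-Serre tree of $L_i$ as a multiple HNN extension. The vertices of $T_i$ are the cosets $gL_{i-1}$, and the elements of $S_i$ are hyperbolic on $T_i$. Edge stabilisers are free abelian of finite rank. Hence a finitely generated subgroup $H$ of $L_i$ has finitely generated vertex stabilisers $H_v$.

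Call a nontrivial element of $L$ {\em special} if its centraliser in $L$ is not cyclic. A nontrivial element of $L_i$ that fixes an edge of $T_i$ is special.

\begin{Lemma}\label{finite}
The centralisers in $\G$ of the special elements of $\G$ fall into finitely many conjugacy classes.
\end{Lemma}

\begin{proof}
Let $r:K\to\G$ be a retraction, with $K$ of finite index in $L$. Special elements of $\G$ have noncyclic centralisers in $K$, and these fall into finitely many classes. If $x,y\in\G$ and $x$ commutes with $kyk^{-1}$ for some $k\in K$, then $x$ commutes with $r(k)yr(k)^{-1}$.
\end{proof}

The set $\mathcal A$ will consist of representatives of these classes. The next result shows what can happen when they fail to embed.

\begin{Theorem}\label{wild}
For every finitely presented group $P$ there are a limit group $\G$ and an element $R\in\G$ such that $\G/N(R)$ is the free product of $P$ with a free group. One can take $\G$ to be a $1$-acylindrical graph of free groups with cyclic edge groups, with $\ell_e(R)=1$ for some edge $e$.
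\end{Theorem}

\begin{proof}
Write $P=\<x_1,\dots,x_r\mid v_1,\dots,v_n\>$, where the $v_i$ are distinct reduced words and $v_1$ is empty. Let $B$ be free on $x_0,\dots,x_r$ and put $y_i=x_0v_i$, so that $P$ is $B$ modulo the $y_i$. Let $A$ be free on $a,b$, and define an embedding $\iota:B\to A$ by $\iota(x_k)=b^{-k}ab^k$. Join $A$ to $B$ by edges $e_1,\dots,e_n$, where $e_i$ identifies $y_i$ with $\iota(y_i)$. Add a loop $e$ at $A$, with stable letter $t$ and relation $t^{-1}bt=ba$. Let $\G$ be the fundamental group.

At each vertex the incident edge groups are maximal cyclic and pairwise nonconjugate. To see this for the $\iota(y_i)$, note that they are primitive in the free group on the elements $b^{-k}ab^k$ ($k\in\Z$), and that the least index occurring in each is $0$. So the graph of groups is $1$-acylindrical.

The subgroup $\<A,t\>$ is free on $b,t$, and the $\<\iota(y_i)\>$ remain maximal cyclic and nonconjugate in it. Extend these $n$ centralisers by letters $z_1,\dots,z_n$. Map $\G$ to the resulting limit group using the identity on $\<A,t\>$, the map $\iota$ on $B$, and $e_i\mapsto z_i$. Reduced loops go to reduced words, so $\G$ is a limit group.

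Finally, take $R=t$. Killing $R$ kills $a$, and hence every $y_i$. The quotient is the free product of $P$, of $\<b\>$, and of a free group on the $n-1$ remaining stable letters.
\end{proof}

We shall also need a quasiconvexity property of the trees $T_i$.

\begin{Lemma}\label{ray}
Let $H\le L_i$ be finitely generated, and let $\Sigma\subset T_i$ be an $H$-invariant subtree with finitely many orbits of edges. If $\Sigma$ contains half of the axis of a hyperbolic element $c\in L_i$, then $H\cap Z(c)\ne1$.
\end{Lemma}

\begin{proof}
Let $r:K\to H$ be a retraction, with $K$ of finite index in $L_i$, and let $\ep$ be an edge of the axis. Infinitely many of the edges $c^n\ep$ lie in one $H$-orbit. For these $n$ there are $a_n$ fixing $\ep$ such that the elements $c^na_n$ lie in one coset $Hg$. Compare values of $n$ for which $c^n$ and $a_n$ lie in fixed cosets of the normal core of $K$, and replace $c$ by a power. We then have $c\in K$, and $c^kb_k\in H$ for infinitely many $k$, where the $b_k$ lie in a subgroup $B\le K$ that fixes an edge.

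Suppose that $H\cap Z(c)=1$. Then $B\cap Z(c)=1$, since otherwise $B\le Z(c)$ and $1\ne c^kb_k\in H\cap Z(c)$ for $k\ne0$. Putting $d=r(c)$, we have
$$c^k=d^k\,r(b_k)\,b_k^{-1}.$$
Each of the abelian groups $\<d\>$, $r(B)$, $B$ is trivial or fails to commute with $c$. Apply a homomorphism to a free group that preserves these facts and does not kill $c$, and keep the same notation.

In the Cayley tree, all but a bounded part of $[1,c^k]$ is covered by the three lines $\mathrm{Axis}(d)$, $d^k\mathrm{Axis}(r(B))$ and $c^k\mathrm{Axis}(B)$, where trivial groups are omitted. Distinct translates of finitely many axes have bounded overlap. So for large $|k|$ one of these lines is $\mathrm{Axis}(c)$, and it can only be the second. Comparing two values of $k$ shows that $d$ commutes with $c$, so $d=1$. But then $r(B)$ is nontrivial and commutes with $c$, a contradiction.
\end{proof}

\section{Cutting along edges}\label{cutting}

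Fix a nonprincipal ultrafilter on $\mathbb N$. The ultrapower ${}^*F$ is the vertex set of the ultrapower ${}^*T$ of the Cayley tree, in which distances lie in ${}^*\Z$. Segments, edges, medians and axes in ${}^*T$ are defined coordinatewise and obey the usual rules. Fix an infinite positive $\nu\in{}^*\Z$, and write $O(\nu^i)$ for a quantity bounded by an ordinary integer multiple of $\nu^i$.

The next lemma combines Baumslag's argument with large powers \cite{Bau} and the infinite words of \cite{MRS}, in the form that we need.

\begin{Lemma}\label{tree}
The rule $z_c\mapsto c^\nu$ embeds $L$ in ${}^*F$, and the following hold for $i\ge1$ and $x,y\in L_i$.
\begin{enumerate}
\item[\rm(a)] The points of $L_i$ on $[x,y]$ lie in the cosets along the geodesic of $T_i$ from $xL_{i-1}$ to $yL_{i-1}$, and occur in that order.
\item[\rm(b)] For each oriented edge $\ep$ of $T_i$, from $v$ to $v'$ say, there are a conjugate $c$ of an element of $S_{i-1}^{\pm1}$ fixing $\ep$, and points $p\in v$, $p'\in v'$ on the axis of $c$, with these properties. If the geodesic in {\rm(a)} crosses $\ep$, then $[x,y]$ contains $[c^np,c^{-n}p']$ for all large $n\in\mathbb N$. No point of $L_i$ lies in all of these segments.
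\item[\rm(c)] The median of three points of $L_i$ lies in $L_i$. In particular the axis of each nontrivial $g\in L_i$ meets $L_i$, in the median of $g^{-1},1,g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume inductively that $L_{i-1}$ is embedded and closed under medians, that its elements have length $O(\nu^{i-1})$, and that the elements of $S_{i-1}$ have translation length at least a positive rational multiple of $\nu^{i-1}$.

Consider a subword $z_c^{\pm1}gz_{c'}^{\pm1}$ of a reduced word, with $g\in L_{i-1}$. If the cancellation in its image were not $O(\nu^{i-1})$, then the axes of $c$ and $gc'g^{-1}$ would overlap in more than the sum of their translation lengths. These elements would then commute. Hence $c=c'$, $g\in Z(c)$, and the two exponents would be opposite, contrary to the word being reduced. It follows that
\begin{equation}\label{metric}
d(x,y)=\sum|c^\nu|+O(\nu^{i-1}),
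\end{equation}
with one term for each edge of the geodesic in (a), where $z_c$ is the label of that edge. This gives the embedding, the estimates for $L_i$, and (a).

For (b), by translation and symmetry we may assume that $v=L_{i-1}$ and $v'=z_cL_{i-1}$. Choose $p\in v$ on the axis of $c$, and put $p'=z_cp$. By (\ref{metric}), $[x,y]$ contains all of $[p,p']$ apart from end pieces of length $O(\nu^{i-1})$. Every point of $L_i$ on $[p,p']$ is within $O(\nu^{i-1})$ of an end. Both assertions now follow from the lower bound on the translation length of $c$.

For (c), let $v$ be the median in $T_i$ of the three cosets. By (\ref{metric}), the median $m$ of the three points is within $O(\nu^{i-1})$ of $v$. By (b), each of the three segments issuing from $m$ contains a point of $v$. So $m$ is the median of three points of $v$.
\end{proof}

From now on all segments have their ends in $L$. Each vertex of $T_i$ is a translate of $L_{i-1}$, and we apply results about $L_{i-1}$ to it without comment.

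Let $H\le L_i$ be finitely generated. A {\em cut set} for $H$ is a union $E$ of finitely many $H$-orbits of edges of ${}^*T$ with ends in $L_i$. Two points of $L_i$ are in the same {\em chamber} if the segment between them contains no edge of $E$. They are in the same {\em block} if it contains only finitely many. For a vertex $v$ of $T_i$, the edges of $E$ with ends in $v$ form a cut set $E_v$ for $H_v$.

For $i\ge1$, call an edge of $T_i$ {\em open} if some chamber meets both of its ends. By Lemma \ref{tree}(b) there is at most one such chamber.

\begin{Lemma}\label{open}
If $i\ge1$ and $\ep$ is an edge of $T_i$ with $H_\ep=1$, then $\ep$ is open. Indeed, $[c^np,c^{-n}p']$ contains no edge of $E$ for large $n$.
\end{Lemma}

\begin{proof}
Consider the copy of $T_{i-1}$ associated with $v$. The ends of the edges of $E_v$ lie in the vertices of an $H_v$-invariant subtree with finitely many orbits of edges. Since $H_v\cap Z(c)=H_\ep=1$, Lemma \ref{ray} shows that this subtree contains no half of the axis of $c$. By Lemma \ref{tree}(a), $[c^np,c^{n+1}p]$ therefore misses $E_v$ for all large $n$. The same argument applies in $v'$, and Lemma \ref{tree}(b) finishes the proof.
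\end{proof}

\begin{Lemma}\label{gap}
Let $x,y\in L_i$.
\begin{enumerate}
\item[\rm(a)] If $[x,y]$ contains edges of $E$ but no first one, then a special element of $H$ stabilises the chamber of $x$.
\item[\rm(b)] If $[x,y]$ contains infinitely many edges of $E$, then a special element of $H$ stabilises the block of $x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Divide $[x,y]\cap L_i$ into the initial part $I$ that lies in the chamber (respectively block) of $x$, and the remainder $J$. In both cases infinitely many edges of $E$ lie between any point of $I$ and any point of $J$. We show by induction that, for any division with this property, some special element of $H$ maps a point of $I$ into $I$. For $i=0$ there is no such division.

If some vertex $v$ of $T_i$ meets both $I$ and $J$, apply the inductive hypothesis to $H_v$ and $E_v$. Otherwise $I$ and $J$ are separated by an edge $\ep$ of $T_i$. By Lemma \ref{open} there is a nontrivial $g\in H_\ep$. It is special, and it translates the axis of $c$ by $O(\nu^{i-1})$. Hence $c^np$ and $gc^np$ both belong to $I$ for large $n$.
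\end{proof}

Although the chambers need not be the vertices of a simplicial tree, the Euler characteristic behaves as if they were.

\begin{Proposition}\label{euler}
The stabiliser $H_Y$ of each chamber $Y$ is finitely generated, and
$$\chi(H)=\sum_Y\chi(H_Y)-|H\backslash E|.$$
The sum is over representatives of the orbits of chambers, and has finitely many nonzero terms.
\end{Proposition}

\begin{proof}
For $i=0$ the chambers are the vertices of a tree with edge set $E$, on which $H$ acts with trivial edge stabilisers, and the result is standard.

For $i\ge1$, choose an $H$-invariant subtree $\Sigma\subset T_i$ with finitely many orbits of edges, containing every $v$ with $E_v\ne\emptyset$. Then $\chi(H)=\sum_v\chi(H_v)-k$, where $v$ runs over the orbits of vertices of $\Sigma$, and $k$ is the number of orbits of edges of $\Sigma$ with trivial stabiliser. All of these edges are open.

Suppose that a chamber $Y$ meets some vertex of $\Sigma$. The vertices of $\Sigma$ that it meets span a subtree, on which $H_Y$ acts with finitely many orbits of edges. The edge stabilisers are the groups $H_\ep$, and the stabiliser of $v$ is the stabiliser in $H_v$ of the chamber $Y\cap v$. By induction $H_Y$ is finitely generated. Each open edge of $\Sigma$, and each chamber of each vertex of $\Sigma$, occurs for exactly one $Y$. So these chambers $Y$ contribute
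$$\sum_v\big(\chi(H_v)+|H_v\backslash E_v|\big)-k=\chi(H)+|H\backslash E|.$$

Any other chamber is the union of the cosets in a branch of $T_i$ outside $\Sigma$, attached by an edge $\ep$ that is not open. Its stabiliser is $H_\ep$. This is a nontrivial free abelian group of finite rank, and contributes $0$.
\end{proof}

A subset of $L_i$ is {\em convex} if it contains $[x,y]\cap L_i$ whenever it contains $x$ and $y$. In the next lemma $M$ need not be finitely generated.

\begin{Lemma}\label{convex}
Let $M\le L_i$ contain no special element. Then $M$ is free. If $M$ preserves a partition of $L_i$ into convex sets, then $M$ is the free product of a free group and the stabilisers of suitable orbit representatives of the parts.
\end{Lemma}

\begin{proof}
We construct an $M$-invariant simplicial tree with vertex set $L_i$ in which each part spans a subtree. (For the first assertion, use the partition into points.) Then $M$ acts freely on this tree, and collapsing the parts gives the decomposition.

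For $i=0$ take $T_0$. For $i\ge1$, choose such a tree on each vertex of $T_i$, equivariantly. For each edge of $T_i$, join a point of one end to a point of the other, taking both in the same part if that is possible. These choices can be made equivariantly, because $M$ acts freely on the edges of $T_i$. By Lemma \ref{tree}(b), at most one part meets both ends of a given edge, and a part meeting two cosets meets all those between them. So each part is connected.
\end{proof}

\section{Local indicability}\label{indic}

In this section and the next, $L$ is an envelope of $\G$, $1\ne R\in\G$, and we assume that
\begin{center}
{\em $N=N(R)$ contains no special element.}
\end{center}
In particular $Z_\G(R)=\<R_0\>$ is cyclic, with $R=R_0^m$ and $m\ge1$. Let $\U$ be the set of conjugates of $R$ in $\G$.

A nontrivial element of a free group has any prescribed order in some finite quotient \cite{Ste}. Since $\G$ is residually free, it has a normal subgroup $\G'$ of finite index modulo which $R_0$ has order $m$. Thus $N\le\G'$, and $Z_{\G'}(u)=\<u\>$ for all $u\in\U$. If $m=1$ we take $\G'=\G$.

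We now recall the ordering of relators used in \cite{HW,LW}. Represent $R\in{}^*F$ by a sequence $(R_n)$ of nontrivial elements, and let $w_n$ generate the centraliser of $R_n$ in $F$. The group $F/N(w_n)$ is locally indicable \cite{Bro}, so it has a left-invariant order \cite{BH}. Give the line $g\,\mathrm{Axis}(w_n)$ the {\em height} $gN(w_n)$. No proper nonempty subword of a cyclically reduced relator is trivial in a one-relator group \cite{Wei}, so distinct lines with a common edge have different heights. Only finitely many of the lines contain a given edge. Translating the highest of them back to $\mathrm{Axis}(w_n)$ gives an edge at which this axis is highest. Similarly there is an edge at which it is lowest.

Passing to the ultraproduct, each ${}^*F$-translate of the axis of $R$ acquires a height in a left-ordered group. The group ${}^*F$ acts on heights by left multiplication, and $N$ acts trivially. An edge of such a translate is a {\em top edge} if all other translates containing it are strictly lower, and a {\em bottom edge} if they are all strictly higher. Every period of $R$ contains an edge of each kind.

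Fix $x\in L$ on the axis of $R$, and put $\lambda_R=\bigcup_{n\in\mathbb N}[R^{-n}x,R^nx]$. For $u=gRg^{-1}\in\U$, the {\em line} of $u$ is $\lambda_u=g\lambda_R$. The height of $u$ is that of its axis, and the top and bottom edges of $u$ are those lying in $\lambda_u$. Distinct elements of $\U$ do not commute, so they have distinct axes.

\begin{Lemma}\label{real}
The top and bottom edges of each $u\in\U$ have their ends in $L$.
\end{Lemma}

\begin{proof}
Let $t$ be a top edge whose ends are not in $L$. Apply Lemma \ref{tree}(a) to a segment of $\lambda_u$ containing $t$, and descend through the levels for as long as $t$ lies between two points of one coset. We reach an edge $\ep$ of a copy of some $T_i$, $i\ge1$, such that $t$ lies in all the segments $[c^np,c^{-n}p']$. Then $c^{\pm1}t\subset\lambda_u$, so both $c\,\mathrm{Axis}(u)$ and $c^{-1}\mathrm{Axis}(u)$ contain $t$. By left-invariance one of them is at least as high as $\mathrm{Axis}(u)$, and hence equals it. So $u$ commutes with the special element $c$. This makes $u\in N$ special, a contradiction. Bottom edges are treated in the same way.
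\end{proof}

\begin{Lemma}\label{cross}
Let $g\in M\le N$, and suppose that $[g]=\sum_{j=1}^k q_j[u_j]$ in $H_1(M;\Q)$. Here $k\ge1$, the $q_j$ are nonzero, and the $u_j\in\U\cap M$ are pairwise nonconjugate in $M$. Let $t$ be a top edge of a lowest $u_j$, or a bottom edge of a highest $u_j$. Then for each $x\in L$ the segment $[x,gx]$ contains an $M$-translate of $t$.
\end{Lemma}

\begin{proof}
Say $t$ is a top edge of a lowest element $u_1$; the other case is symmetric. The equation holds in $H_1(H;\Q)$ for some finitely generated $H\le M$. By Lemma \ref{gap}(b), each segment contains only finitely many edges of the cut set $Ht$. Counting those on $[x,hx]$ with signs defines a homomorphism $H\to\Z$, independent of $x$.

If $ht\subset\lambda_{u_j}$ with $h\in H$, then $u_j=hu_1h^{-1}$, since otherwise $u_j$ would be lower than $u_1$. Thus $j=1$ and $h\in\<u_1\>$. The homomorphism therefore takes $u_1$ to $\pm1$ and the other $u_j$ to $0$. So it is nonzero on $g$.
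\end{proof}

\begin{Proposition}\label{identity}
Properties {\rm(T3)} and {\rm(T4)} hold.
\end{Proposition}

\begin{proof}
The group $N$ is free by Lemma \ref{convex}. Lemma \ref{cross}, with $M=N$ and $g=1$, shows that the $N$-conjugacy classes in $\U$ are independent in $H_1(N)$. This is (T3).

Suppose that $N(S)=N$, and represent $S$ by a sequence $(S_n)$. For almost all $n$, the elements $S_n$ and $R_n$ have the same normal closure in $F$. By Magnus's theorem, $S$ is conjugate to $R^{\pm1}$ in ${}^*F$, so its axis has a height. Since $[S]\ne0$ in $H_1(N;\Q)$, we may apply Lemma \ref{cross} with $g=S$ and $x$ on this axis. We find that the axis is no higher than the lowest $u_j$, and no lower than the highest. All these heights are therefore equal. The axis contains a top edge of some $u\in\U$ of the same height, so it is the axis of $u$. The translation lengths agree, so $S=u^{\pm1}$.
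\end{proof}

For a free group $\G$, and $R$ not a proper power, the next result is the $W$-cycles theorem of \cite{HW,LW}.

\begin{Theorem}\label{count}
Let $H\le\G'$ be finitely generated, and suppose that $H$ contains $n$ elements of $\U$, no two of which are conjugate in $H$. Then
$$n\le-\chi(H)+\delta(H),$$
where $\delta(H)=1$ if $H\le N$, and $\delta(H)=0$ otherwise.
\end{Theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $\V$ be the union of the $n$ conjugacy classes. We shall apply Proposition \ref{euler} to two different nonempty cut sets $E$ in $L$. Note first that, by Lemma \ref{gap}(a), a chamber containing no end of an edge of $E$ is stabilised by a special element. Its stabiliser therefore has $\delta=0$.

\medskip
Suppose first that some $u\in\V$ has a bottom edge $b$ lying on the line of no other member of $\V$. Take $E=Hb$. Then $\lambda_u$ meets $E$ exactly in $\<u\>b$, so the ends of $b$ lie in chambers $Y_0$ and $uY_0$. The line of an element of any of the other $n-1$ classes misses $E$, so that element stabilises a chamber. By induction and Proposition \ref{euler},
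$$n-1\le\sum_Y\big(-\chi(H_Y)+\delta(H_Y)\big)=-\chi(H)-1+\delta(H_{Y_0}).$$
It remains to show that $H_{Y_0}\le N$ implies $H\le N$. The chambers in the block of $Y_0$ are the vertices of a simplicial tree. The stabiliser of the block acts on it with one orbit of edges, and so is generated by $H_{Y_0}$ and $u$. Hence this stabiliser lies in $N$, and contains no special element. By Lemma \ref{gap}(b) the block is all of $L$, so its stabiliser is $H$.

\medskip
Now suppose that there is no such bottom edge. Choose a top edge for one element of each class, and let $E$ be the union of their orbits. Each edge of $E$ is a top edge of a unique $u\in\V$, its {\em owner}, and the edges owned by $u$ form one $\<u\>$-orbit. In particular $|H\backslash E|=n$. By Proposition \ref{euler} it is enough to show that every $H_Y$ is nontrivial, for then $\chi(H_Y)\le0$.

Suppose that $H_Y=1$. Then the set of edges of $E$ with an end in $Y$ is finite and nonempty. By Lemma \ref{gap}(a), any segment that starts in $Y$ and meets $E$ has a first edge in $E$, which belongs to this set. Choose an edge $t$ of the set whose owner $u$ is as high as possible, and follow $\lambda_u$ from $t$ into $Y$. The next edge of $E$ is owned either by $u$ or by a higher element, so it is owned by $u$ and equals $u^{\pm1}t$.

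Thus a whole period of $\lambda_u$, apart from $t$, has its points in $Y$. This period contains a bottom edge $b$. By assumption $b$ lies on $\lambda_{u'}$ for some other $u'\in\V$, which is then higher than $u$. In particular $b\ne t$. Follow $\lambda_{u'}$ from $b$ towards an edge owned by $u'$. The first edge of $E$ that we meet has an end in $Y$, and its owner is at least as high as $u'$. This contradicts the choice of $t$.
\end{proof}

\begin{Corollary}\label{li}
The group $\G'/N$ is locally indicable. Hence {\rm(T2)} holds.
\end{Corollary}

\begin{proof}
Suppose that $x_1,\dots,x_r\in\G'$ generate a subgroup of $\G'/N$ with finite abelianisation. Choose finitely many relations among their images whose exponent matrix has rank $r$, and express each as a word in $\U$. Let $H$ be generated by the $x_i$ and the elements of $\U$ that occur, and let $n$ be the number of $H$-conjugacy classes of the latter. These classes span $H_1(H;\Q)$, so $n\ge1-\chi(H)$ by (\ref{betti}). By Theorem \ref{count}, $H\le N$.
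\end{proof}

\section{Coherence}\label{coh}

Our first step adapts the argument of Jaikin-Zapirain and Linton \cite{JL} for complexes with non-positive immersions, allowing for tori of any dimension. We need the following fact \cite{JLA,Jai}. If $K$ is locally indicable, then $\Q K$ embeds in a division ring $\mathcal D$, in such a way that the rank over $\mathcal D$ of any matrix over $\Q K$ is at least the rank of its image under the augmentation $\Q K\to\Q$.

\begin{Lemma}\label{fp2}
Every finitely generated subgroup $K$ of $\G'/N$ is the quotient of a finitely presented group by a normal subgroup with trivial rational abelianisation.
\end{Lemma}

\begin{proof}
We may assume that $K\ne1$. Take a classifying space for $\G'$ as in \S\ref{limgps}, and attach a $2$-cell for each $\G'$-conjugacy class in $\U$. By (T3) the universal cover of the result is acyclic. So the cover $X$ corresponding to $K$ is a classifying space for $K$.

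We claim that $b_2(X)$ and $b_3(X)$ are finite. The preimage of $K$ in $\G'$ is the ascending union of groups $H_j=\<x_1,\dots,x_r,u_1,\dots,u_j\>$, where the $x_i$ lift generators of $K$ and $u_1,u_2,\dots$ enumerate $\U$. Form $Y_j$ from a classifying space for $H_j$ as in \S\ref{limgps} by attaching a $2$-cell for each $H_j$-conjugacy class among $u_1,\dots,u_j$. Theorem \ref{count} gives $\chi(Y_j)\le0$. Together with (\ref{betti}) it also gives
$$r\ge b_1(Y_j)\ge1+\sum_k(d_k-1),$$
where the $d_k$ are the dimensions of the tori. The homology of $Y_j$ in degrees at least $3$ is that of the tori, so its total dimension is bounded independently of $j$. Hence so is $b_2(Y_j)$. Any finite set of homology classes of $X$ comes from some $Y_j$, and the claim follows.

Up to homotopy, $X$ is obtained from a disjoint union of tori by attaching cells of dimension at most $2$. Since $b_3(X)<\infty$, only finitely many of the tori have dimension at least $3$. We may therefore choose a finite connected subcomplex $X_0$ that contains all cells of dimension at least $3$, and such that $\pi_1X_0$ maps onto $K$. Let $\tilde X_0$ be its preimage in the universal cover $\tilde X$. With $W=H_1(\tilde X_0;\Q)=H_2(\tilde X,\tilde X_0;\Q)$, the relative chain complex gives an exact sequence
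$$0\to W\to C_2\to C_1\to C_0\to0$$
in which the $C_i$ are free $\Q K$-modules. It splits, so $C_2=W\oplus W'$ for some $W'$. Moreover $\Q\otimes_{\Q K}W=H_2(X,X_0;\Q)$ has finite dimension.

Choose a projection $W\to(\Q K)^s$ onto finitely many coordinates of $C_2$ that is injective after tensoring with $\Q$. Its direct sum with the inclusion of $W'$ is a map of free modules $C_2\to(\Q K)^s\oplus C_2$ that is injective after tensoring with $\Q$. By Corollary \ref{li} and the fact quoted above, it is injective after tensoring with $\mathcal D$. Thus $\mathcal D\otimes W$ has finite dimension. It follows that $W$ involves only finitely many coordinates of $C_2$. Being a direct summand, it is finitely generated.

We can therefore kill $W$ by attaching finitely many $2$-cells to $X_0$, along loops that lift to $\tilde X_0$. The fundamental group of the resulting complex is the group required.
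\end{proof}

The second step passes from homology to generation.

\begin{Proposition}\label{generate}
Let $M\le N$, and let $\V\subset\U\cap M$ be invariant under conjugation by $M$. If $\V$ spans $H_1(M;\Q)$, then $\V$ generates $M$.
\end{Proposition}

\begin{proof}
In this proof, {\em line} means $\lambda_u$ with $u\in\V$. Say that a segment is {\em covered} by a family of lines if it is a finite (possibly empty) concatenation of segments of those lines. By Lemma \ref{tree}(c), being joined by a covered segment is an equivalence relation on $L$ with convex classes.

Apply Lemma \ref{convex} to the relation given by all lines. Each $u\in\V$ stabilises a class. So the additional free factor is trivial, and the first homology of each class stabiliser is spanned by the elements of $\V$ that it contains. We may therefore assume that all lines lie in a single class $C$, which is preserved by $M$. Let $D$ be the subgroup generated by $\V$. It is normal in $M$.

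For heights $s\le t$, write $x\sim_{s,t}y$ if $[x,y]$ is covered by lines of height at most $s$, and is also covered by lines of height at least $t$. Write $\sim_s$ for $\sim_{s,s}$. These are $M$-invariant equivalence relations with convex classes, and $\sim_{s,t}$ implies both $\sim_s$ and $\sim_t$.

\medskip\noindent{\it Step 1. If $g\in M$ and $x\sim_sgx$, then $g\in D$.}

For each $u\in\V$ of height $s$, mark one $\<u\>$-orbit of top edges, and do this $M$-equivariantly. A marked edge lying on a line of height at least $s$ is a marked edge of that very line. So $[x,gx]$ contains only finitely many marked edges.

Write $y\approx y'$ if $y\sim_sy'$ and $[y,y']$ contains no marked edge. If $[a,a']$ is a marked edge of $u$, then the rest of a period shows that $a\approx u^{\pm1}a'$ for one choice of sign. Applying this to each marked edge of $[x,gx]$ in turn gives $x\approx dgx$ for some $d\in D$.

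It remains to show that the $\approx$-class of $x$ has trivial stabiliser. By Lemma \ref{convex} this stabiliser is a free factor of the free group $M$. If it is nontrivial, it contains some $g'$ with $[g']\ne0$ in $H_1(M;\Q)$. Express $[g']$ in terms of elements $u_j\in\V$, and apply Lemma \ref{cross} to $[x,g'x]$. Every edge of this segment lies on a line of height at most $s$, so the highest $u_j$ has height at most $s$. Every edge lies on a line of height at least $s$, and none is marked, so the lowest $u_j$ has height greater than $s$. This is absurd.

\medskip
A {\em chain of length $k$} for $g\in M$ is a sequence $x_0,\dots,x_k=gx_0$ in $C$, together with heights $s_i$ such that $x_{i-1}\sim_{s_i}x_i$. Every $g$ has a chain. Suppose that $D\ne M$, and choose a shortest chain among all $g\notin D$. Then $k\ge2$ by Step 1, and $s_1\ne s_2$ by minimality.

\medskip\noindent{\it Step 2. There are heights $s_1=t_0,t_1,\dots,t_r=s_2$ with the following property. For each $j\ge1$ there are $m_j\in M$ and $i_j\in\{0,\dots,k-1\}\sm\{1\}$ such that $x_1$ is related to $m_jx_{i_j}$ by both $\sim_{t_{j-1}}$ and $\sim_{t_j}$.}

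Let $I$ be the augmentation ideal of $\Q M$. Since $H_1(M;\Q)=I/I^2$, the element $g-1$ is congruent modulo $I^2$ to a linear combination of elements $u-1$ with $u\in\V$. Apply this to $x_0$, in the vector space with basis $C$. Any two points of $C$ are joined by a covered segment. So we obtain an equation expressing $\sum_i(x_i-x_{i-1})$ as a linear combination of terms
$$(u-1)a\quad\hbox{and}\quad(m-1)(a-b),\qquad u\in\V,\quad a,b\in\lambda_u\cap L,\quad m\in M.$$
Give these terms the height of $u$, and give $x_i-x_{i-1}$ the height $s_i$. Let $t_0,\dots,t_r$ list, in order from $s_1$ to $s_2$, the heights occurring in that interval.

Let $t<t'$ be two consecutive members of the list. Move all terms of the equation to one side, and let $z$ be the sum of those of height at most $t$. Then $-z$ is the sum of those of height at least $t'$. In the finite tree spanned by all the points involved, $z$ is the boundary of a unique $1$-chain. By the first description of $z$, the support of this $1$-chain is covered by lines of height at most $t$. By the second, it is covered by lines of height at least $t'$.

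Hence the coefficients of $z$ add up to zero on each class of $\sim_{t,t'}$, and so on each $M$-orbit of classes. The displayed terms also have the latter property, and therefore so does $\sum_{s_i\le t}(x_i-x_{i-1})$. Exactly one of $s_1,s_2$ is at most $t$, so the index $1$ contributes $\pm x_1$ to this sum. This must be cancelled by the contribution of another index. As $x_k=gx_0$, Step 2 follows.

\medskip\noindent{\it Step 3. A contradiction.}

If $k=2$ then every $i_j$ is $0$, and
$$x_0\sim_{t_0}m_1x_0\sim_{t_1}m_2x_0\sim_{t_2}\cdots\sim_{t_{r-1}}m_rx_0\sim_{t_r}gx_0.$$
By Step 1, $g\in D$. So $k\ge3$.

Suppose that $x_1\sim_tmx_i$ for some height $t$ and some $m\in M$, with $3\le i\le k-1$. The chains $x_1,\dots,x_i,m^{-1}x_1$ and $x_0,x_1,mx_i,\dots,mx_k$ have lengths $i$ and $k-i+2$. Both are shorter than $k$, so $m$ and $mg$ lie in $D$, which is false. Hence every $i_j$ is $0$ or $2$.

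Now $x_1\sim_{t_0}x_0$ and $x_1\sim_{t_r}x_2$. So for some $t$ in the list we have both $x_1\sim_tmx_0$ and $x_1\sim_tm'x_2$, with $m,m'\in M$. The chains $x_0,x_1,mx_0$ and $x_1,x_2,m'^{-1}x_1$ have length $2$, so $m,m'\in D$. The chain $mx_0,m'x_2,\dots,m'x_k$ has length $k-1$, so $m'gm^{-1}\in D$. Again $g\in D$, contrary to its choice.
\end{proof}

\begin{Theorem}\label{main}
Every limit group $\G$ has a finite set $\mathcal A$ of abelian subgroups with the following property. If $1\ne R\in\G$ and each member of $\mathcal A$ embeds in $\G/N(R)$, then $R$ is tame.
\end{Theorem}

\begin{proof}
Fix any envelope of $\G$, and let $\mathcal A$ represent the classes in Lemma \ref{finite}. If these subgroups embed, then $N$ contains no special element. In view of Proposition \ref{identity} and Corollary \ref{li}, only (T1) remains. Since $\G'$ has finite index, it is enough to prove that $\G'/N$ is coherent.

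Let $K\le\G'/N$ be finitely generated, and let $P\to K$ be an epimorphism as in Lemma \ref{fp2}. Take a finite presentation of $P$, lift the images of its generators to $\G'$, and express each relator in these lifts as a word in $\U$. Let $H$ be generated by the lifts and the elements of $\U$ that occur. Let $\V$ be the set of $H$-conjugates of the latter, and put $D=\<\V\>$ and $M=H\cap N$.

The map $P\to K=H/M$ factors through an epimorphism $P\to H/D$. So $M/D$ has trivial rational abelianisation, which means that $\V$ spans $H_1(M;\Q)$. By Proposition \ref{generate}, $M=D$. Thus $K$ is the quotient of the finitely presented group $H$ by finitely many relations.
\end{proof}

\section{Splittings}\label{splittings}

We now choose the envelope to suit a given splitting.

\begin{Theorem}\label{split}
Let a limit group $\G$ be the fundamental group of a finite $1$-acylindrical graph of groups with cyclic edge groups, and let $1\ne R\in\G$. If the vertex groups embed in $\G/N(R)$, then $R$ is tame.
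\end{Theorem}

\begin{proof}
By the proof of Theorem \ref{main}, it suffices to find an envelope in which every special element of $\G$ is elliptic. Begin with any envelope, and extend centralisers until all nontrivial elements of edge groups are special. Given such an embedding $\G\le L$ and an edge $e$, we construct a new one with the same property, in which any special $g\in\G$ was special before and has $\ell_e(g)=0$. Doing this for each edge in turn proves the theorem.

Let $C$ be the edge group of $e$. If $C\ne1$, let $\hat C$ be its centraliser in $L$. If $C=1$, replace $L$ by $L*\<s\>$ and put $\hat C=\<s\>$. By acylindricity, $\G\cap\hat C=C$. Put $L'=\<L,z\mid[z,\hat C]=1\>$, and collapse all edges other than $e$. If $\G=A*_CB$, define $j:\G\to L'$ to be the inclusion on $A$ and conjugation by $z$ on $B$. If $\G=\<A,t\mid t^{-1}Ct=C'\>$, define $j$ to be the inclusion on $A$, with $j(t)=zt$.

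Since $\G\cap\hat C=C$, reduced words go to reduced words. So $j$ is injective, and it embeds the Bass-Serre tree of $e$ in that of $L'$. The base edge goes to an edge with stabiliser $\hat C$. Killing $z$ takes $j(g)$ to $g$.

Suppose that $j(g)$ is special and $\ell_e(g)>0$. After conjugating $g$, we may assume that its axis contains the base edge. The centraliser of $j(g)$ is noncyclic and acts on this axis by translations, so it meets $\hat C$ nontrivially. Thus $j(g)$ centralises $\hat C$. Killing $z$, we find that $g\in\G\cap\hat C=C$, a contradiction.

If $\ell_e(g)=0$, then $j(g)$ is conjugate to $g$ in $L'$. The centraliser of a nontrivial such $g$ is unchanged unless $g$ is conjugate into $\hat C$. In that case $C\ne1$, and $g$ was special already. So $j$ has the required properties.
\end{proof}

\begin{Corollary}
With $\G$ as in Theorem \ref{split}, an element $R$ is tame in each of the three cases of Theorem \ref{hs}. It is also tame if it is a proper power and $\ell_e(R)>0$ for some edge $e$.
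\end{Corollary}

\begin{proof}
The first statement follows from Theorems \ref{hs} and \ref{split}. For the second, let $g$ be a nontrivial element of a vertex group, and take $j:\G\to L'$ as above, with $L=L_h$. Map $L'$ to ${}^*F$ by sending $z$ to $c^{\nu^{h+1}}$, where $1\ne c\in\hat C$. By the cancellation argument in Lemma \ref{tree}, the image of $j(R)$ has translation length infinitely greater than that of $j(g)$. By Newman's spelling theorem \cite{LS}, a nontrivial consequence of a proper power in a free group is more than half as long as the cyclically reduced relator. Hence $g\notin N(R)$, and Theorem \ref{split} applies.
\end{proof}

\end{document}
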